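# Maximum likelihood for multivariate extreme value distributions with unknown margins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that joint maximum likelihood estimation of the dependence parameters and the generalized extreme value (GEV) margins of a max-stable distribution is asymptotically normal and efficient. An integrability condition on the exponent density suffices for all shapes $\gamma_j>-1/2$, and we identify the kernel of the Fisher information. We also find a threshold specific to higher dimensions. In the standard models with shapes in $(-1/2,0)$, the likelihood has a maximum on some fixed neighbourhood of the true parameter, with probability tending to one, if and only if $\sum_j|\gamma_j|<1$. A simple data-dependent constraint gives an efficient estimator on both sides of this threshold.

## 1. Known results and what is new

Dombry, Engelke and Oesting [4, Theorem 3.5] proved that an identifiable max-stable model has an asymptotically efficient sequence of local likelihood maximizers. They assume that:

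- the margins are known;
- their conditions A1–A3 or B1–B3 hold, which require a fixed support and pointwise power bounds;
- the Fisher information is nonsingular.

They check the second assumption for the logistic, Dirichlet, Hüsler–Reiss and extremal-$t$ models. The third remains a hypothesis. A Bayesian counterpart, again with known margins, is in [5], and [1] gives results under high-level regularity assumptions.

For unknown margins, Shi [11] computed the information matrix of the logistic model, and Padoan and Rizzelli [10] proved posterior consistency in semiparametric models. In dimension one, following Smith [12], Bücher and Segers [2] proved asymptotic normality of the GEV maximum likelihood estimator over compact subsets of $\{\gamma>-1/2\}$; see [6, 15] for further univariate results. I know of no corresponding multivariate theorem.

This paper contains the theorem of [4] as a special case and adds four things.

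1. **Unknown margins.** Any subset of the margins may be estimated jointly with the dependence (Theorem 1).
2. **Nonsingularity.** We compute the kernel of the information and show that it is trivial in the four standard models (Theorem 1, Corollary 4).
3. **Weaker regularity.** Smoothness and an integrability condition on the exponent density suffice. No lower bound or fixed support is needed (Theorem 2).
4. **A sharp existence threshold** for the ordinary maximum likelihood estimator (Theorem 3, Corollary 4).

As in [2, 4], the data are an i.i.d. sample from the model. We do not treat domain-of-attraction bias.

## 2. Setting and results

Let $k\ge2$ and $[k]=\{1,\dots,k\}$. For a vector $y$ and $a,b\ge 0$ put
$$\|y\|=\max_j|y_j|,\quad y^*=\max(0,\max y),\quad y_*=\max(0,-\min y),\quad w_{a,b}(y)=e^{ay^*+by_*}.$$
We write $|\cdot|$ for the Euclidean norm. Positive constants $c,C$ may change from line to line. By Hölder's inequality, every vector $Y$ with standard Gumbel margins satisfies
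$$E\,w_{a,b}(Y)\le C_{a,b,k}\qquad(a<1).\tag{1}$$

### Dependence

We work with $Y=\log Z$, where $Z$ is max-stable with unit Fréchet margins. Its distribution function is $e^{-V_\theta(y)}$, where $\theta$ ranges over an open set $\Theta\subset\mathbb R^m$. We have $V_\theta(y+t\mathbf 1)=e^{-t}V_\theta(y)$ and $V_\theta(y)\ge e^{-\min y}$.

Assume $Y$ has a density $g_\theta$. By [4, Proposition 2.1], the exponent measure then has a density $\lambda_{\theta,I}$ on each face $\mathbb R^I\times\{-\infty\}^{I^c}$, $\emptyset\ne I\subset[k]$. These satisfy $\lambda_{\theta,I}(v+t\mathbf 1)=e^{-t}\lambda_{\theta,I}(v)$, and
$$V_\theta(y)=\sum_I\int_{v\not\le y_I}\lambda_{\theta,I}(v)\,dv,\qquad g_\theta=e^{-V_\theta}\sum_\pi\prod_{\tau\in\pi}W_{\theta,\tau}.\tag{2}$$
Here $\pi$ ranges over the partitions of $[k]$, and
$$W_{\theta,\tau}(y)=\sum_{I\supset\tau}\int_{v<y_{I\setminus\tau}}\lambda_{\theta,I}(y_\tau,v)\,dv .$$
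The term $I=\tau$ is $\lambda_{\theta,\tau}(y_\tau)$.

### Margins

Let $J\subset[k]$ index the unknown margins. The full parameter is
$$\psi=\big(\theta,(\mu_j,\sigma_j,\gamma_j)_{j\in J}\big)\in\Psi=\Theta\times\big(\mathbb R\times(0,\infty)\times\mathbb R\big)^J.$$
We observe $X$, where $X_j=Y_j$ for $j\notin J$ and
$$X_j=\mu_j+\sigma_j\int_0^{Y_j}e^{\gamma_jt}\,dt\qquad(j\in J).\tag{3}$$
Thus $X_j$ is GEV with shape $\gamma_j$. Let $\mathcal X_\psi$ be the range of this map and $T_\psi:\mathcal X_\psi\to\mathbb R^k$ its inverse. The law $P_\psi$ of $X$ has density
$$p_\psi(x)=g_\theta(y)D_\psi(x),\qquad y=T_\psi x,\qquad D_\psi(x)=\prod_{j\in J}\sigma_j^{-1}e^{-\gamma_jy_j},$$
on $\mathcal X_\psi$, and zero elsewhere.

Set $(T_\psi x)_j=+\infty$ at or above an upper endpoint, and $-\infty$ at or below a lower endpoint. The GEV distribution function is continuous in its parameters, so $\psi\mapsto T_\psi x\in[-\infty,\infty]^k$ is continuous.

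Let $X^1,\dots,X^n$ be i.i.d. from $P_0=P_{\psi_0}$, with density $p_0$, and let $\ell_n(\psi)=\sum_i\log p_\psi(X^i)$. "With high probability" means with probability tending to one.

### Conditions

Write $s_\theta=\sqrt{g_\theta}$. Let $\nabla$ be the gradient in $\theta$ and the coordinates indexed by $J$. Let $U=\{u\in\mathbb R^k:\|u\|\le1,\ u_j=0\text{ for }j\notin J\}$.

**Condition H($\alpha$)**, where $0\le\alpha<1/2$. The function $s_\theta(y)$ is differentiable in $(\theta,y_J)$. For every compact $\Theta'\subset\Theta$ there are constants $C,b_0$ and a measurable $M\ge0$ such that
$$|\nabla s_\theta(y+u)|\le M(y)+Cw_{\alpha,b_0}(y)\,s_\theta(y+u)\qquad(\theta\in\Theta',\ y\in\mathbb R^k,\ u\in U),$$
and $\int M^2w_{a,b}\,dy<\infty$ for all $0\le a<1$ and $b\ge0$.

The next condition is the one to check in practice.

**Condition E.** Each $\sqrt{\lambda_{\theta,I}(v)}$ is $C^1$ in $(\theta,v_{I\cap J})$. For every compact $\Theta'\subset\Theta$, the function
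$$\bar\lambda_I(v)=\sup_{\theta\in\Theta',\,u\in U}\Big(\lambda_{\theta,I}+\big|\nabla\sqrt{\lambda_{\theta,I}}\big|^2\Big)(v+u_I)$$
is integrable over $\{\max v>0\}$.

For known margins, the integrability in E just says that $\sup_{\theta\in\Theta'}(h_{\theta,I}+|\nabla_\theta\sqrt{h_{\theta,I}}|^2)$ is integrable, where $h_{\theta,I}$ is the angular density on face $I$.

**Condition ID.** $V_\theta\ne V_{\theta_0}$ for $\theta\ne\theta_0$, and the functions $\partial_{\theta_1}V_{\theta_0},\dots,\partial_{\theta_m}V_{\theta_0}$ are linearly independent.

### Results

**Theorem 1.** *Assume H($\alpha$), and $\gamma_{0j}>\alpha-\frac12$ for all $j\in J$.*

*(a) The model is differentiable in quadratic mean at $\psi_0$, with score $\dot\ell$. Its Fisher information $\mathcal I=E_0\dot\ell\dot\ell^{\top}$ satisfies*
$$\ker\mathcal I=\{(a,0):a\in\mathbb R^m,\ a^\top\nabla_\theta V_{\theta_0}\equiv0\}.$$

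*(b) Assume also ID. Let $K\subset\Psi$ be any compact set with $\psi_0$ in its interior, and put*
$$K_n=\{\psi\in K:\ \|T_\psi X^i\|\le2\log n\text{ for all }i\le n\}.$$
*With high probability, $\ell_n$ attains its maximum over $K_n$, and every maximizer is a local maximizer of $\ell_n$ on $\Psi$. Any measurable choice $\hat\psi_n$ of maximizer is efficient:*
$$\sqrt n(\hat\psi_n-\psi_0)=\mathcal I^{-1}\frac1{\sqrt n}\sum_{i=1}^n\dot\ell(X^i)+o_P(1)\ \xrightarrow{d}\ N(0,\mathcal I^{-1}).\tag{4}$$

The constraint only asks that the fitted marginal distribution functions take values in $[e^{-n^2},e^{-1/n^2}]$ at the data. The set $K$ may contain shapes below $-1$. If $J=\emptyset$, then $K_n=K$ with high probability.

**Theorem 2.** *(a) Condition E implies H(0), after setting $g_\theta=0$ on a null set that does not depend on $\theta$. This set is empty if $J=[k]$.*

*(b) For $J=\emptyset$, either set of conditions A1–A3 or B1–B3 of [4] implies H($\alpha$) on a neighbourhood of $\theta_0$, for some $\alpha<1/2$.*

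Thus Theorem 1 contains [4, Theorem 3.5], and under E it covers all $\gamma_{0j}>-1/2$. This range is optimal for differentiability in quadratic mean. Indeed, if $\gamma_{0j}\le-1/2$, raising $\mu_j$ by a small $\delta$ puts mass at least $c\delta^{1/|\gamma_{0j}|}\ge c\delta^2$ on $\{p_0=0\}$, whereas differentiability requires $o(\delta^2)$.

The next result concerns dropping the constraint. Put $\kappa(\psi)=\sum_j\max(-\gamma_j,0)$.

**Theorem 3.** *Let $J=[k]$ and assume E.*

*(a) Assume ID and $\gamma_{0j}>-1/2$ for all $j$. If $\kappa<1$ on $K$, then Theorem 1(b) holds with $K$ in place of $K_n$.*

*(b) Suppose that, for some $I$, we have $\gamma_{0j}<0$ for all $j\in I$ and $\sum_{j\in I}|\gamma_{0j}|\ge1$. Suppose also that $\lambda_{\theta_0,I}$ and $\lambda_{\theta_0,[k]}$ are everywhere positive. Then every neighbourhood $O$ of $\psi_0$ satisfies*
$$\liminf_{n\to\infty}P\Big(\sup_O\ell_n=+\infty\Big)\ge\int_{\mathbb R^I}e^{-V^I}\lambda_{\theta_0,I}\,dv>0,$$
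*where $e^{-V^I}$ is the distribution function of $Y_I$ under $\theta_0$.*

**Corollary 4.** *Consider the logistic, Dirichlet, Hüsler–Reiss or extremal-$t$ model in any dimension, with the parameter sets given in Section 7. Conditions E and ID hold for every $J$ and $\theta_0$. Hence $\mathcal I$ is nonsingular and (4) holds whenever all $\gamma_{0j}>-1/2$.*

*Let $J=[k]$ and all $\gamma_{0j}\in(-1/2,0)$. There is a compact neighbourhood of $\psi_0$ on which $\ell_n$ attains its maximum with high probability if and only if $\kappa(\psi_0)<1$. For the extremal-$t$ model this equivalence holds for all shapes above $-1/2$, of any signs.*

For example, five sites with shape $-0.2$ already lie in the unbounded regime, although each margin is regular.

## 3. Proof of Theorem 2

**Part (a).** We use an elementary fact. Suppose $f_t\ge0$ is pointwise differentiable in a Euclidean parameter $t$, and $f_t$ and $\nabla_t f_t$ are locally dominated in $L^2$. Then $\|f_t\|_2$ is differentiable, with gradient of norm at most $\|\nabla_t f_t\|_2$. Indeed, dominated convergence makes $t\mapsto f_t$ differentiable in $L^2$, and the norm is differentiable away from zero. If $f_t=0$ a.e., nonnegativity forces $\nabla_t f_t=0$ a.e., so the norm has derivative zero there.

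Fix $\Theta'$ and define
$$\overline W_\tau(y_\tau)=\sum_{I\supset\tau}\int_{\mathbb R^{I\setminus\tau}}\bar\lambda_I(y_\tau,v)\,dv.$$
By E and homogeneity,
$$\int_{\max y_\tau>t}\overline W_\tau(y_\tau)\,dy_\tau=c_\tau e^{-t},\qquad 0\le c_\tau<\infty.\tag{5}$$

Let $N$ be the set of $y$ such that $\overline W_\tau((y+z)_\tau)=\infty$ for some $\tau$, some $z\in\mathbb Z^J\times\{0\}^{J^c}$, and some $\Theta'$ in a fixed compact exhaustion of $\Theta$. This set is null. It is invariant under shifts of the $J$-coordinates, because any such translate of $U$ is covered by finitely many integer translates. In particular $N=\emptyset$ if $J=[k]$. Set $g_\theta=0$ on $N$, and fix $y\notin N$.

A change of variables gives
$$W_{\theta,\tau}(y+u)=\sum_{I\supset\tau}\int_{v<y_{I\setminus\tau}}\lambda_{\theta,I}\big((y_\tau,v)+u_I\big)\,dv.$$
The domain does not depend on $(\theta,u)$. By the fact above, $\sqrt{W_{\theta,\tau}}$ is differentiable, and
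$$\Big(W_{\theta,\tau}+\big|\nabla\sqrt{W_{\theta,\tau}}\big|^2\Big)(y+u)\le\overline W_\tau(y_\tau)\qquad(\theta\in\Theta',\ u\in U).\tag{6}$$
Apply the fact again, with counting measure on partitions. It shows that $(\sum_\pi\prod_\tau W_{\theta,\tau})^{1/2}$ is differentiable, with squared gradient at most $k^2\sum_\pi\prod_\tau\overline W_\tau$.

The same change of variables applies to $V_\theta$. Since $|\nabla\lambda|\le\lambda+|\nabla\sqrt\lambda|^2$, we may differentiate under the integral and obtain $|\nabla V_\theta(y+u)|\le Ce^{-\min y}$. Also $V_\theta(y+u)\ge e^{-1-\min y}$. As $e^{-1}>1/3$, formula (2) yields
$$|\nabla s_\theta(y+u)|^2\le M(y)^2:=C\exp\big(-\tfrac13e^{-\min y}\big)\sum_\pi\prod_{\tau\in\pi}\overline W_\tau(y_\tau).$$

Put $t_\tau=\max y_\tau\ge\min y$ and $t^+=\max(t,0)$. For each partition $\pi$,
$$w_{a,b}(y)\exp\big(-\tfrac13e^{-\min y}\big)\le C\prod_{\tau\in\pi}\exp\Big(at_\tau^+-\frac{e^{-t_\tau}}{4k}\Big).$$
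The integral now factorizes over the blocks of $\pi$. By (5), for $a<1$,
$$\int M^2w_{a,b}\,dy\le C\sum_\pi\prod_{\tau\in\pi}c_\tau\int_{\mathbb R}\exp\Big(at^+-t-\frac{e^{-t}}{4k}\Big)dt<\infty .$$

**Part (b).** Let $f_\theta$ be the density of $Z$. Appendix A of [4] shows that either set of conditions makes $\sqrt{f_\theta(z)}$ continuously differentiable in $\theta$ near $\theta_0$. It also shows that, on the common support,
$$|\nabla_\theta\log f_\theta(z)|\le C\Big(k+\sum_jz_j^{-1}\Big)\sum_j(\|z\|/z_j)^\alpha$$
for some $\alpha<1/2$. At $z=e^y$ the right side is at most $Cw_{\alpha,1+\alpha}(y)$. This is H($\alpha$) with $M=0$. ∎

## 4. Proof of Theorem 1(a)

The following lemma controls the likelihood when the support moves.

**Lemma 5.** *Assume H($\alpha$). Let $B\subset\Psi$ be a closed ball. Let $\beta>0$ satisfy $\beta>-\gamma_j$ for all $\psi\in B$ and $j\in J$. There are $b,c_0,C>0$ such that the following holds with $w=w_{\alpha+\beta,b}$.*

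*Let $\psi'\in B$, $x\in\mathcal X_{\psi'}$ and $y=T_{\psi'}x$, and suppose $\delta w(y)\le c_0$. Then every $\psi\in B$ with $|\psi-\psi'|\le\delta$ satisfies $\|T_\psi x-y\|\le1$ and*
$$\big|\nabla_\psi\sqrt{p_\psi(x)}\big|\le L_{\psi'}(x):=Cw(y)\{M(y)+s_{\theta'}(y)\}\sqrt{D_{\psi'}(x)}.$$
*Here $M$ is the function in H($\alpha$) for the projection of $B$ on $\Theta$.*

*Proof.* Write $v=(T_\psi x)_j$. Implicit differentiation of (3) gives
$$\nabla_{(\mu_j,\sigma_j,\gamma_j)}v=-\frac{e^{-\gamma_jv}}{\sigma_j}\Big(1,\ \int_0^ve^{\gamma_jt}dt,\ \sigma_j\int_0^vte^{\gamma_jt}dt\Big).\tag{7}$$
On $B$ its norm is at most $C(1+v^2)\max(1,e^{-\gamma_jv})$. Hence, for some $b_1$ and all $\psi\in B$ with $x\in\mathcal X_\psi$,
$$|\nabla_\psi T_\psi x|+|\nabla_\psi\log D_\psi(x)|\le Cw_{\beta,b_1}(T_\psi x).\tag{8}$$

Take $b=b_0+b_1$ and move along the segment from $\psi'$ to $\psi$. While the transformed point stays within distance $1$ of $y$, the right side of (8) is at most $Cw_{\beta,b_1}(y)\le Cw(y)$. For small $c_0$, continuity shows that it never reaches distance $1$. So $x$ stays in the domain, and $D_\psi(x)\le eD_{\psi'}(x)$.

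Put $S(\psi)=s_\theta(T_\psi x)$. We may assume $M(y)<\infty$. By H($\alpha$), (8) and the chain rule,
$$|\nabla_\psi S|\le Cw(y)\{M(y)+S\}$$
along the segment. For small $c_0$, Gronwall's inequality gives $M(y)+S(\psi)\le e\{M(y)+s_{\theta'}(y)\}$. The product rule for $\sqrt{p_\psi}=S\sqrt{D_\psi}$ finishes the proof. ∎

**Differentiability.** Choose a small ball $B$ centred at $\psi_0$, and $\beta$ as in the lemma with $\alpha+\beta<1/2$. Choose $q>2$ with $q(\alpha+\beta)<1$. Changing variables to $y$ and using (1) and H($\alpha$), we get $L_{\psi_0}\in L^2(\mathcal X_{\psi_0})$.

As in [2], we discard a set of mass $o(\delta^2)$. Define
$$G_\delta=\{x\in\mathcal X_{\psi_0}:\delta w(T_{\psi_0}x)\le c_0\}.$$
Let $\delta$ be small and $|\psi-\psi_0|\le\delta$. If $x\in\mathcal X_\psi$ and $\delta w(T_\psi x)\le c_0e^{-\alpha-\beta-b}$, then Lemma 5, centred at $\psi$, gives $x\in G_\delta$. By (1) and Markov's inequality,
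$$\sup_{|\psi-\psi_0|\le\delta}P_\psi(G_\delta^c)\le C\delta^q.\tag{9}$$

Let $\dot s=\nabla_\psi\sqrt{p_\psi}\,|_{\psi_0}$ on $\mathcal X_{\psi_0}$, and $\dot s=0$ elsewhere. Then $\dot s\in L^2$ by the lemma. By nonnegativity, $\dot s$ vanishes where $p_0=0$, so we may write $\dot s=\frac12\dot\ell\sqrt{p_0}$. Consider
$$R_t=\sqrt{p_{\psi_0+t}}-\sqrt{p_0}-t^\top\dot s.$$
As $t\to0$, the function $1_{G_{|t|}}|R_t|/|t|$ tends to zero pointwise and is bounded by $2L_{\psi_0}$. So it tends to zero in $L^2$. On the complement, (9) and $G_\delta\uparrow\mathcal X_{\psi_0}$ give
$$\int_{G_{|t|}^c}R_t^2\le C|t|^q+3|t|^2\int_{G_{|t|}^c}|\dot s|^2=o(|t|^2).$$
This proves differentiability in quadratic mean.

**The kernel.** Differentiability in quadratic mean implies
$$\nabla_\psi P_\psi(A)\big|_{\psi_0}=\int_A\dot\ell\,dP_0\quad\text{for every Borel set }A.\tag{10}$$
In particular $\nabla_\theta V_{\theta_0}$ exists. Moreover, a direction lies in $\ker\mathcal I$ exactly when all probabilities have zero derivative in that direction.

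Take such a direction, with components $(a_1,a_2,a_3)$ along $(\mu_j,\sigma_j,\gamma_j)$. Apply (10) to the $j$th marginal distribution function. By (7),
$$a_1+\int_0^v(a_2+a_3\sigma_{0j}t)e^{\gamma_{0j}t}\,dt=0\quad\text{for all }v\in\mathbb R.$$
Hence $a_1=a_2=a_3=0$, and the direction has the form $(a,0)$.

Along any direction $(a,0)$, the set $\{T_{\psi_0}x\le y\}$ has probability $e^{-V_\theta(y)}$. These sets determine finite signed measures on $\mathcal X_{\psi_0}$. By (10), $(a,0)^\top\dot\ell=0$ a.s. if and only if $a^\top\nabla_\theta V_{\theta_0}\equiv0$. ∎

## 5. Proof of Theorem 1(b)

By part (a) and ID, $\mathcal I$ is nonsingular. Put $d_H(\psi)=\|\sqrt{p_\psi}-\sqrt{p_0}\|_2$.

If $\psi'\to\psi$, then $p_{\psi'}\to p_\psi$ on $\mathcal X_\psi$, so $d_H$ is continuous by Scheffé's lemma. It vanishes only at $\psi_0$, by ID and identifiability of the GEV family. Also $d_H(\psi_0+t)^2=\frac14t^\top\mathcal It+o(|t|^2)$. Compactness therefore gives
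$$d_H(\psi)\ge c|\psi-\psi_0|\qquad(\psi\in K).\tag{11}$$
Set $\delta_n=n^{-1/2}\log n$.

### Step 1: distant parameters

We use a standard Hellinger bracketing argument (compare [14]) on truncated densities.

**Lemma 6.** *Fix $R>0$ and put $\tilde p_\psi(x)=p_\psi(x)1\{\|T_\psi x\|\le R\log n\}$. Let $e_n\ge0$ be deterministic functions with $\|e_n\|_2\le1/n$ for large $n$. With high probability,*
$$\prod_i\big(\sqrt{\tilde p_\psi}+e_n\big)(X^i)<\prod_i\sqrt{p_0(X^i)}\quad\text{for all }\psi\in K\text{ with }|\psi-\psi_0|\ge\delta_n.$$

*Proof.* Cover $K$ by finitely many closed balls in $\Psi$. It suffices to treat one such ball $B$. Apply Lemma 5 to it, with no upper restriction on $\beta$. There is $A>0$ such that $w(y)\le n^A$ whenever $\|y\|\le R\log n+1$.

Put $\varepsilon_n=n^{-A-2}$. Choose an $\varepsilon_n$-net of $\{\psi\in K\cap B:|\psi-\psi_0|\ge\delta_n\}$, contained in that set and of cardinality polynomial in $n$.

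Let $\psi'$ be a net point within $\varepsilon_n$ of $\psi$, let $n$ be large, and suppose $\tilde p_\psi(x)>0$. Lemma 5 centred at $\psi$ gives $\|T_{\psi'}x\|\le R\log n+1$. Lemma 5 centred at $\psi'$ then applies. Consequently, for all $x$,
$$\sqrt{\tilde p_\psi}+e_n\le f_{\psi'}:=\sqrt{p_{\psi'}}+\varepsilon_nL_{\psi'}1\{\|T_{\psi'}x\|\le R\log n+1\}+e_n.$$
The middle term has $L^2$ norm at most $C\varepsilon_nn^A(\|M\|_2+1)\le1/n$. Thus
$$\int f_{\psi'}\sqrt{p_0}\le1-\tfrac12d_H(\psi')^2+2/n.$$
By Markov's inequality and (11),
$$P\Big(\prod_i\frac{f_{\psi'}}{\sqrt{p_0}}(X^i)\ge1\Big)\le\exp(2-c\log^2n).$$
A union bound over the net proves the lemma. ∎

Let $A_n$ be the event that every $X^i$ lies in $G_{\delta_n}$, has $p_0(X^i)>0$, and satisfies $\|T_{\psi_0}X^i\|\le2\log n-1$. Since $n\delta_n^q\to0$, (9) and the Gumbel tails give $P(A_n)\to1$. On $A_n$, for large $n$, Lemma 5 shows that $K_n$ contains the ball $\{|\psi-\psi_0|\le\delta_n\}$.

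The set $K_n$ is compact and the likelihood is continuous on it, so a maximizer exists. By Lemma 6 with $R=2$ and $e_n=0$, all maximizers lie in the interior of that ball with high probability. They are therefore local maximizers on $\Psi$.

### Step 2: the rate

For $|t|\le\log n$ define, on $\{p_0>0\}$,
$$r_{n,t}=\sqrt n\Big(\sqrt{p_{\psi_0+t/\sqrt n}/p_0}-1\Big)1_{G_{\delta_n}}.$$
Then $r_{n,0}=0$. By Lemma 5, $r_{n,t}$ is Lipschitz in $t$ with constant $F=L_{\psi_0}/\sqrt{p_0}\in L^2(P_0)$. On $A_n$,
$$\Lambda_n(t):=\ell_n(\psi_0+t/\sqrt n)-\ell_n(\psi_0)=2\sum_i\log\big(1+r_{n,t}(X^i)/\sqrt n\big).\tag{12}$$

We have $2\int(\sqrt{p_\psi}-\sqrt{p_0})\sqrt{p_0}=-d_H(\psi)^2$. By Cauchy–Schwarz, the contribution of $G_{\delta_n}^c$ is at most $2d_H(\psi)P_0(G_{\delta_n}^c)^{1/2}$ in absolute value. Also $d_H(\psi)\le C|\psi-\psi_0|$ near $\psi_0$, and $nP_0(G_{\delta_n}^c)\to0$. So, uniformly in $|t|\le\log n$,
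$$2\sqrt n\,E_0r_{n,t}=-n\,d_H(\psi_0+t/\sqrt n)^2+o(1)|t|.\tag{13}$$

Let $\mathbb G_nf=n^{-1/2}\sum_i(f(X^i)-E_0f)$. We use the following maximal inequality [13, Example 19.7 and Corollary 19.35]. If $|f_t-f_{t'}|\le F_1|t-t'|$ and $|f_t|\le F_2$ for $|t|,|t'|\le\rho$, then
$$E\sup_{|t|\le\rho}|\mathbb G_nf_t|\le C\int_0^{\|F_2\|_{L^2(P_0)}}\sqrt{\log\big(2+\rho\|F_1\|_{L^2(P_0)}/\varepsilon\big)}\,d\varepsilon,\tag{14}$$
where $C$ depends only on the dimension of $t$. In particular, $E\sup_{|t|\le\rho}|\mathbb G_nr_{n,t}|\le C\rho$ for $\rho\le\log n$.

Use (11)–(13) and $\log(1+x)\le x$. For large $n$, on $A_n$,
$$\Lambda_n(t)\le2\mathbb G_nr_{n,t}-c|t|^2\qquad(1\le|t|\le\log n).$$
Markov's inequality on dyadic shells gives, for $l\ge0$,
$$P\big(A_n,\ \Lambda_n(t)\ge0\text{ for some }2^l\le|t|\le\log n\big)\le C\sum_{j\ge l}\frac{2^{j+1}}{4^j}\le C2^{-l}.$$
Hence $\hat t_n=\sqrt n(\hat\psi_n-\psi_0)=O_P(1)$.

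### Step 3: the limit

Fix $\rho$. The envelope $\sup_{|t|\le\rho}|r_{n,t}-\frac12t^\top\dot\ell|$ is at most $2\rho F$. It tends to zero $P_0$-a.e. by pointwise differentiability, and hence in $L^2(P_0)$.

Put $\Delta_n=\mathbb G_n\dot\ell$, and note that $E_0\dot\ell=0$ by (10). By (14) and the law of large numbers, uniformly in $|t|\le\rho$,
$$2\mathbb G_nr_{n,t}=t^\top\Delta_n+o_P(1),\qquad\frac1n\sum_ir_{n,t}(X^i)^2=\tfrac14t^\top\mathcal It+o_P(1).$$
The right side of (13) tends to $-\frac14t^\top\mathcal It$ uniformly on this ball. Since $F\in L^2(P_0)$, we have $\max_iF(X^i)=o_P(\sqrt n)$. Expanding the logarithm in (12) therefore gives
$$\Lambda_n(t)=t^\top\Delta_n-\tfrac12t^\top\mathcal It+o_P(1),$$
uniformly on bounded sets.

Finally, put $\tilde t_n=\mathcal I^{-1}\Delta_n=O_P(1)$. With high probability,
$$0\le\Lambda_n(\hat t_n)-\Lambda_n(\tilde t_n)=-\tfrac12(\hat t_n-\tilde t_n)^\top\mathcal I(\hat t_n-\tilde t_n)+o_P(1).$$
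So $\hat t_n-\tilde t_n=o_P(1)$, which is (4). This expansion characterizes efficient regular estimators [13, Lemma 8.14]. ∎

## 6. Proof of Theorem 3

**Part (a).** Since $J=[k]$, (6) gives $W_{\theta,\tau}(y)\le\overline W_\tau(y_\tau+u_\tau)$ for all $\|u\|\le1$. Averaging over $u$ and using (5), we get $W_{\theta,\tau}(y)\le Ce^{-\max y_\tau}$. Hence, uniformly on $K$ and with $y=T_\psi x$,
$$\prod_{\tau\in\pi}W_{\theta,\tau}(y)\le Ce^{-y^*+ky_*},\qquad D_\psi(x)\le Ce^{\kappa(\psi)y^*+Cy_*},\qquad V_\theta(y)\ge e^{y_*}-1.$$
Because $\max_K\kappa<1$, formula (2) yields
$$p_\psi(x)\le Ce^{-c\|T_\psi x\|}\qquad(\psi\in K).\tag{15}$$
Thus $p_\psi(x)$ is continuous in $\psi\in K$, even where $x$ leaves the support. The maximum over $K$ is attained.

By (15), $\sqrt{p_\psi}\le\sqrt{\tilde p_\psi}+Cn^{-cR/2}$. The set $S_n=\{\|T_{\psi_0}x\|\le2\log n\}$ contains all observations with high probability. By (3), its Lebesgue measure is at most polynomial in $n$. For large $R$, the function $e_n=Cn^{-cR/2}1_{S_n}$ is therefore admissible in Lemma 6.

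It follows that all maximizers over $K$ satisfy $|\psi-\psi_0|<\delta_n$ with high probability. Steps 2 and 3 of Section 5 apply unchanged.

**Part (b).** In dimension one, the likelihood is unbounded at shapes below $-1$, as the endpoint approaches the sample maximum [12]. Here several endpoints approach a single observation together.

Let $C_n$ be the event that one observation is strictly largest in every coordinate of $I$. This is the sample concurrence event of [7]. Formula (2), applied to $Y_I$, shows that its density is at least $e^{-V^I}\lambda_{\theta_0,I}$. Therefore
$$P(C_n)=n\,Ee^{-(n-1)V^I(Y_I)}\ge n\int e^{-nV^I}\lambda_{\theta_0,I}=\int e^{-V^I}\lambda_{\theta_0,I}.$$
The last step is a shift by $(\log n)\mathbf 1$.

Work on $C_n$, and call the dominant observation $\bar X$. For $j\in I$ fix $\gamma_j$ slightly below $\gamma_{0j}$, so that $\sum_I|\gamma_j|>1$. Set
$$\mu_j(t)=\bar X_j-\sigma_{0j}\,\frac{e^{\gamma_jt}-1}{\gamma_j}\qquad(j\in I).$$
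Keep all other parameters at their true values. This defines a path $\psi(t)$ with $(T_{\psi(t)}\bar X)_j=t$ for $j\in I$.

As $t\to\infty$, $\mu_j(t)\to\bar X_j+\sigma_{0j}/\gamma_j$. As $n\to\infty$, $\max_iX_j^i\to\mu_{0j}-\sigma_{0j}/\gamma_{0j}$ almost surely. So, if the $\gamma_j$ were chosen close enough to the $\gamma_{0j}$, the limit $\psi(\infty)$ is interior to $O$ outside an event of vanishing probability.

Since $\lambda_{\theta_0,[k]}>0$, all $W_{\theta_0,\tau}$ are positive, and $g_{\theta_0}$ is positive and continuous. Every other observation lies in $\mathcal X_{\psi(\infty)}$, so its likelihood factor has a positive limit as $t\to\infty$.

For $\bar X$, keep in (2) only the partition consisting of $I$ and singletons. At $T_{\psi(t)}\bar X$ we have $W_{\theta_0,I}\ge e^{-t}\lambda_{\theta_0,I}(0)$. The factors $e^{-V_{\theta_0}}$ and $W_{\theta_0,\{j\}}$, $j\notin I$, are positive and nondecreasing in $t$. Including the Jacobian, for $t\ge0$ and some data-dependent $c>0$,
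$$p_{\psi(t)}(\bar X)\ge c\exp\Big\{t\Big(\sum_{j\in I}|\gamma_j|-1\Big)\Big\}\longrightarrow\infty.\qquad∎$$

## 7. The standard models: proof of Corollary 4

**A test for E.** Suppose each $\lambda_{\theta,I}$ either vanishes for all $\theta$, or is positive and $C^1$ in $(\theta,v)$. In the second case suppose that, locally uniformly in $\theta$,
$$\lambda_{\theta,I}(v)\le Ce^{-c\|v\|},\qquad|\nabla_{\theta,v}\log\lambda_{\theta,I}(v)|\le C(1+\|v\|)^2\qquad\text{when }\max v=0.\tag{16}$$
Homogeneity gives $\bar\lambda_I(v)\le C\exp\{-\max v-c(\max v-\min v)\}$. Hence E holds for every $J$.

**A test for linear independence.** Under E, suppose $a^\top\nabla_\theta V_{\theta_0}\equiv0$. By Theorem 1(a) with $J=\emptyset$, all probabilities for $Y$ have zero derivative in direction $a$. Also, the integral of $\lambda_{\theta,[k]}$ over a bounded box is an alternating sum of values of $V_\theta$. If $\lambda_{\theta,[k]}$ is $C^1$, differentiating gives $a^\top\nabla_\theta\lambda_{\theta_0,[k]}\equiv0$. In each model we show that these facts force $a=0$.

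The first three models have mass only on the full face, whose density we write as $\lambda_\theta$. Normalizing constants are positive and smooth in $\theta$. For the definitions and extremal coefficients, see [3, 4, 8, 9].

**Logistic**, $\theta\in(0,1)$. Here
$$\lambda_\theta(v)=c_\theta\,e^{-\sum_jv_j/\theta}\Big(\sum_je^{-v_j/\theta}\Big)^{\theta-k}.$$
When $\max v=0$, this is at most $Ce^{-(1/\theta-1)\|v\|}$, and its log-gradient is $O(1+\|v\|)$. Condition ID follows from $V_\theta(0)=k^\theta$.

**Dirichlet**, $\theta\in(0,\infty)^k$. Here
$$\lambda_\theta(v)=c_\theta\,e^{\sum_j\theta_jv_j}\Big(\sum_j\theta_je^{v_j}\Big)^{-1-\sum_j\theta_j}.$$
When $\max v=0$, the sum in parentheses is bounded above and below, and (16) follows. Let $v_j\to-\infty$ with the other coordinates fixed. Then $v_j^{-1}\log\lambda_\theta\to\theta_j$ and $v_j^{-1}a^\top\nabla_\theta\log\lambda_\theta\to a_j$. This gives ID.

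**Hüsler–Reiss**, with $\theta=(\Gamma_{ij})_{i<j}$ a strictly conditionally negative definite variogram matrix. Here
$$\lambda_\theta(v)=e^{-v_1}\varphi\big((v_j-v_1+\Gamma_{1j}/2)_{j\ge2}\big),$$
where $\varphi$ is the centred normal density with positive definite covariance $\frac12(\Gamma_{1i}+\Gamma_{1j}-\Gamma_{ij})_{i,j\ge2}$.

When $\max v=0$, we have $\max_j|v_j-v_1|\ge\|v\|/2$. So $\lambda_\theta$ has Gaussian decay, and its log-gradient grows at most quadratically. This gives (16). Condition ID follows from
$$-\log P(Y_i\le0,Y_j\le0)=2\Phi\big(\sqrt{\Gamma_{ij}}/2\big),$$
where $\Phi$ is the standard normal distribution function, since the right side has positive derivative in $\Gamma_{ij}$.

**Extremal-$t$**, with $\theta=(\nu,(\Sigma_{ij})_{i<j})$, $\nu>0$, and $\Sigma$ a positive definite correlation matrix. The spectral vector is a constant multiple of $((N_j^+)^\nu)_j$, where $N$ is centred normal with covariance $\Sigma$.

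Put $Q(t)=t^\top\Sigma^{-1}t$. Mixing the law of $rN$ against $r^{-\nu-1}dr$ gives a density proportional to $Q^{-(k+\nu)/2}$. Hence every face has the positive density
$$\lambda_{\theta,I}(v)=c_{\theta,I}\,e^{\sum_{j\in I}v_j/\nu}\int_{(-\infty,0)^{I^c}}Q(e^{v/\nu},t)^{-(k+\nu)/2}\,dt.$$
When $\max v=0$, $Q(e^{v/\nu},t)$ is comparable to $1+|t|^2$. The $(\theta,v)$-gradient of the integrand is bounded by the integrable function $C(1+|t|^2)^{-(k+\nu)/2}\log(2+|t|)$. So the integral is $C^1$, is bounded above and below, and has bounded gradient. This proves (16).

On the full face, let $v_1\to-\infty$ with the other coordinates fixed. Then $v_1^{-1}\log\lambda_\theta\to1/\nu$ and $v_1^{-1}a^\top\nabla_\theta\log\lambda_\theta\to-a_\nu/\nu^2$. This identifies $\nu$ and forces $a_\nu=0$. With $F_{\nu+1}$ the Student distribution function,
$$-\log P(Y_i\le0,Y_j\le0)=2F_{\nu+1}\Big(\sqrt{(\nu+1)(1-\Sigma_{ij})/(1+\Sigma_{ij})}\Big).$$
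This has negative derivative in $\Sigma_{ij}$, which completes ID.

The first paragraph of Corollary 4 now follows from Theorems 1 and 2. The second follows from Theorem 3, with $I=\{j:\gamma_{0j}<0\}$ in part (b). ∎

**Spatial models.** Conditions E and ID pass to submodels given by an injective $C^1$ map with injective derivative. The corollary therefore covers the Brown–Resnick model $\Gamma_{ij}=|z_i-z_j|^\rho/\eta$ and the Schlather model $\nu=1$, $\Sigma_{ij}=\exp(-|z_i-z_j|^\rho/\eta)$. Here $(\eta,\rho)\in(0,\infty)\times(0,2)$, and the sites $z_i$ are distinct, with at least two different pairwise distances.

**The extension is strict even for known margins.** For $k=2$ and $\theta>0$, take
$$\lambda_\theta(v)=c_\theta\,e^{-(v_1+v_2)/2}\max\{\theta^2-(v_1-v_2)^2,0\}^4.$$
By symmetry, a single smooth constant $c_\theta$ standardizes both margins. The square root is $C^1$ and has bounded support in $v_1-v_2$, so E holds. The set $\{g_\theta>0\}=\{|y_1-y_2|<\theta\}$ identifies $\theta$, and $\partial_\theta\lambda_\theta\not\equiv0$, so ID holds. Theorem 1 applies, although conditions A1 and B1 of [4] both fail.
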